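\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\pw}{\mathtt{pw}}
\newcommand{\ut}{\mathtt{ut}}
\newcommand{\PP}{\mathcal{P}}

\title{A Short Proof of the Double-Exponential Lower Bound\\ for Core Stability in Hedonic Games of Low Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an Additively Separable Hedonic Game (ASHG), the agents are the vertices of an edge-weighted graph, and an agent values a coalition by the total weight of her edges into it. \textsc{Core Stability} asks for a partition of the agents from which no group can break away to the strict benefit of all its members. Hanaka, K\"ohler and Lampis proved that, under the Exponential Time Hypothesis (ETH), this problem requires time double-exponential in the pathwidth, even when degrees and weights are bounded by constants.

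We give a short, self-contained proof of their theorem. It is a direct reduction from \textsc{3-SAT} to games of maximum degree $9$ with five fixed edge weights. The original proof controls the possible partitions by attaching a six-agent game without a stable partition to most vertices of its construction. Ours needs no such game: a single extra agent destabilizes the one kind of unwanted partition. We also give a short direct proof of the matching upper bound.
\end{abstract}

\section{Introduction}

\emph{Hedonic games} describe how self-interested agents split into coalitions when each of them cares only about who else is in her own coalition. Arbitrary preferences of this kind take exponential space to write down, so algorithmic work concentrates on succinct classes. A standard one is that of \emph{Additively Separable Hedonic Games} (ASHGs). Here each pair of agents has a weight, and an agent's utility is the sum of her weights to the other members of her coalition. All games in this paper are symmetric, so they are given by undirected graphs.

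A partition is \emph{core stable} if no set of agents could all gain by forming a new coalition. Such a partition need not exist \cite{ABS13}. Woeginger \cite{Woe13} showed that deciding its existence is $\Sigma_2^p$-complete, and Peters \cite{Pet17} extended this to symmetric games with bounded degrees and weights. On the positive side, Peters \cite{Pet16} used Courcelle's theorem to show that the problem is fixed-parameter tractable in the treewidth $\tw$ plus the maximum degree $\Delta$.

Hanaka, K\"ohler and Lampis \cite{HKL} determined what this tractability costs. They gave an algorithm with parameter dependence $2^{2^{O(\Delta\tw)}}$. Their main theorem on this problem is that the second exponential is unavoidable: the ETH excludes a dependence of $2^{2^{o(\pw)}}$ on the pathwidth $\pw$, even for bounded degrees and constant weights.

\subparagraph*{Our results}
We give a simpler proof of this lower bound (Theorem~\ref{thm:lower}). The proof in \cite{HKL} starts from a bounded-occurrence version of \textsc{3-SAT} and links logarithmically many long cycles through three kinds of gadgets. To most of the resulting vertices it then attaches a copy of the six-agent game of Aziz, Brandt and Seedig \cite{ABS13}, which has no core stable partition. The analysis uses that example, two lemmas about attaching it, and four claims on the shape of blocking coalitions.

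Our reduction starts from unrestricted \textsc{3-SAT}, and two changes make it shorter.
\begin{itemize}
\item The formula is encoded entirely by \emph{conflicts} between tokens in a table. This part of the proof involves no utilities. The game only has to make a blocking coalition pick one token from every cell, and one cycle of agents suffices for that.
\item We do not force the partition vertex by vertex. In a stable partition, either every agent of the cycle stays with her private partner, or the whole cycle lies in one coalition. One extra agent rules out the second case.
\end{itemize}
As a by-product, the degree bound drops from the $20$ stated in \cite{HKL} to $9$. We also rederive the matching algorithm (Theorem~\ref{thm:upper}), without the translations to quantified formulas used in \cite{HKL}. We do not treat the other results of that paper, which concern verification, vertex cover and small blocking coalitions.

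Several ingredients come from earlier work. Naming a falsified clause by logarithmically many universally chosen bits is the idea of Lampis and Mitsou \cite{LM17}. Carrying these bits along rows, and testing them once per literal occurrence, is the plan of \cite{HKL}. The cycle of agents with private helpers is due to Peters \cite{Pet17}. Our tokens adapt the textbook devices of splitting a long clause and of turning a formula into a conflict graph. Our source of instability is a preference cycle of length three, as in the roommates example of Gale and Shapley \cite{GS62}. Our contribution is the three-token table and the small variable and instability gadgets that join these ingredients. The lower bound uses no result of these papers as a black box.

\section{Preliminaries}

An ASHG is a graph $G=(V,E)$ with weights $w:E\to\mathbb{Z}$. We write $w_{\max}$ for the largest absolute weight. For $u\in X\subseteq V$, the utility $\ut(X,u)$ is the total weight of the edges from $u$ to $X$. If $\PP$ is a partition of $V$, then $\PP(u)$ is the part containing $u$, and $\ut_\PP(u)=\ut(\PP(u),u)$.

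\begin{definition}[Core stability]
A non-empty set $X\subseteq V$ \emph{blocks} a partition $\PP$ if $\ut(X,u)>\ut_\PP(u)$ for every $u\in X$. A partition that no set blocks is \emph{core stable}.
\end{definition}

\textsc{Core Stability} is the problem of deciding whether a given ASHG has a core stable partition. All utilities in such a partition are non-negative, since an agent with negative utility blocks on her own.

\subsection{Graph Parameters and the ETH}

We follow \cite{Cyg15} for treewidth, pathwidth and nice tree decompositions. The closed neighborhood of a vertex $v$ is $N[v]$. The only consequence of the ETH \cite{IPZ01} that we need is that \textsc{3-SAT} on $n$ variables cannot be solved in time $2^{o(n)}$.

The following standard facts are used only for the algorithm. Every minor of a graph of treewidth $t$ has a proper coloring with $t+1$ colors. A tree decomposition of optimal width $t$ can be found in time $2^{O(t^3)}|V|$ \cite{Bod96}. Any tree decomposition can be made nice, with empty root and leaf bags, in polynomial time and without increasing its width. Finally, every clique is contained in a bag.

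\section{Core Stability Parameterized by Degree and Treewidth}

We begin with the lower bound, which is the purpose of this paper, and then give the algorithm. The two proofs are independent.

\subsection{Hardness Result}

\begin{theorem}\label{thm:lower}
Assuming the ETH, \textsc{Core Stability} cannot be solved in time $2^{2^{o(\pw)}}|V|^{O(1)}$, even on graphs of maximum degree at most $9$ with all weights in $\{-13,-2,3,4,9\}$.
\end{theorem}

In the reduction, a partition chooses a truth assignment, and a blocking coalition exhibits a clause that this assignment falsifies. The coalition does so by writing bits into a table that has one column for each literal occurrence. It repeats the name of its clause in every column, above the value of that column's variable. Each column forbids a single word, which says ``this is the chosen clause, and this literal is true''. To certify locally that the word is avoided, each cell either differs from it or holds an arrow pointing towards a cell that does.

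\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\phi$ be a 3-CNF formula without empty clauses in which $n$ variables occur. After deleting duplicates it has $O(n^3)$ clauses. We repeat clauses until their number is $2^k$, where $k\ge1$ and $k=O(\log n)$, and we name them $C_j$ for $j\in\{0,1\}^k$.

\paragraph*{The table}
The table has $k+1$ rows and one column for each occurrence of a literal in $\phi$. We order the columns so that those of each variable $x$ are consecutive, and call them the \emph{block} of $x$. The column for an occurrence of $x$ or $\lnot x$ in $C_j$ has the bits of $j$ as its first $k$ \emph{entries}. Its bottom entry is the value of $x$ that makes this occurrence true.

A cell with entry $b$ holds three \emph{tokens}: a token $\bullet$ of \emph{value} $1-b$, and tokens $\uparrow$ and $\downarrow$ of value $b$. We omit $\uparrow$ in the top row and $\downarrow$ in the bottom row. Two distinct tokens \emph{conflict} in each of the following cases:
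\begin{enumerate}
\item[(i)] they belong to the same cell;
\item[(ii)] they have different values and belong to horizontally adjacent cells, unless these are bottom cells of different blocks;
\item[(iii)] one is a $\downarrow$ and the other is the $\uparrow$ of the cell directly below it.
\end{enumerate}
A \emph{selection} is a conflict-free set consisting of one token from every cell. The leftmost bottom cell in the block of $x$ has exactly two tokens. Their values are $0$ and $1$, and we call them $x^0$ and $x^1$ accordingly. A selection \emph{follows} an assignment $\alpha$ if it contains $x^{\alpha(x)}$ for every variable $x$. Figure~\ref{fig:table} gives an example.

\begin{figure}[ht]
\[
\begin{array}{|cc|cc|}
\multicolumn{2}{c}{x}&\multicolumn{2}{c}{y}\\ \hline
0&1&0&1\\ 1&0&1&1\\ \hline
\multicolumn{4}{c}{\text{entries}}
\end{array}
\qquad
\begin{array}{|cc|cc|}
\multicolumn{2}{c}{x}&\multicolumn{2}{c}{y}\\ \hline
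\bullet&\downarrow&\bullet&\downarrow\\ \uparrow&\bullet&\bullet&\bullet\\ \hline
\multicolumn{4}{c}{\text{a selection}}
\end{array}
\qquad
\begin{array}{|cc|cc|}
\multicolumn{2}{c}{x}&\multicolumn{2}{c}{y}\\ \hline
1&1&1&1\\ 1&1&0&0\\ \hline
\multicolumn{4}{c}{\text{its values}}
\end{array}
\]
\caption{The table for $C_0=x\lor y$ and $C_1=\lnot x\lor y$. The selection shows that setting $x=1$ and $y=0$ falsifies $C_1$.}
\label{fig:table}
\end{figure}

\begin{claim}\label{cl:table}
Some selection follows $\alpha$ if and only if $\alpha$ falsifies a clause of $\phi$.
\end{claim}

\begin{proof}
Take a selection that follows $\alpha$. By (ii), its values in the first $k$ rows spell the same word $j$ in every column, and its bottom values equal $\alpha(x)$ throughout the block of $x$. It has a $\bullet$ in every column: otherwise that column would start with $\downarrow$ and end with $\uparrow$, and so contain a conflict of type (iii). In a column of $C_j$ the first $k$ values equal the entries, so the $\bullet$ is at the bottom. Hence $\alpha$ makes every literal of $C_j$ false.

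Conversely, let $\alpha$ falsify $C_j$. In each column of the block of each variable $x$, write $j$ followed by $\alpha(x)$. Choose $\bullet$ wherever the written bit differs from the entry. Every column receives a $\bullet$: at the bottom if it belongs to $C_j$, and in one of the first $k$ rows otherwise. In each remaining cell, choose $\downarrow$ if there is a $\bullet$ somewhere below it, and $\uparrow$ otherwise. Every arrow points towards a $\bullet$, so no omitted token is used, and no $\downarrow$ is directly above an $\uparrow$. The chosen tokens have the written bits as their values. They therefore form a selection that follows $\alpha$.
\end{proof}

We now build the game $(G,w)$. Number the cells $1,\dots,N$ column by column, and let $T_i$ be the set of tokens of cell $i$. Let $T_0=\{d\}$, where $d$ is one more token, which lies outside the table and has no conflicts. Every token is an agent. To make two agents \emph{enemies} means to join them by an edge of weight $-13$. We make any two conflicting tokens enemies.

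\paragraph*{Cycle gadget}
For each $i\in\{0,\dots,N\}$ we add a \emph{guard} $g_i$ and a \emph{helper} $h_i$, with indices taken modulo $N+1$. The edge $g_ih_i$ has weight $9$. Every agent in $\{g_{i-1},g_{i+1}\}\cup T_i$ is joined to $g_i$ by an edge of weight $4$ and is an enemy of $h_i$.

\paragraph*{Variable gadget}
For each variable $x$ we add an agent $z_x$, joined to $x^0$ and to $x^1$ by edges of weight $4$.

\paragraph*{Instability gadget}
We add an edge $dh_1$ of weight $3$ and an edge $dg_1$ of weight $-2$. These create a cycle of preferences. The guard $g_1$ will leave $h_1$ for a large coalition that contains $d$. Then $d$ will leave that coalition for $h_1$, and $h_1$ will leave $d$ for $g_1$.

\medskip
This is the whole construction. Call a set of agents \emph{peaceful} if it contains no two enemies. One of any two enemies is a helper or a token, and the positive weights at such an agent sum to at most $12$. So a set that is not peaceful has a member with negative utility. It follows that all parts of a core stable partition are peaceful, and so is any set that blocks a partition with non-negative utilities.

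\begin{claim}\label{cl:guard}
Let $Q$ be a peaceful set containing $g_i$. If $h_i\in Q$, then $\ut(Q,g_i)\le9$. If $h_i\notin Q$ and $\ut(Q,g_i)\ge9$, then $Q$ contains $g_{i-1}$, $g_{i+1}$ and exactly one token of $T_i$.
\end{claim}

\begin{proof}
Apart from $g_ih_i$, the positive edges at $g_i$ have weight $4$ and lead to enemies of $h_i$. This proves the first statement. For the second, $g_i$ needs at least three of these edges, and $Q$ contains at most one token of $T_i$.
\end{proof}

\paragraph*{From an assignment to a partition}
Let $\alpha$ satisfy $\phi$. Let $\PP$ consist of the pairs $\{g_i,h_i\}$, the pairs $\{z_x,x^{1-\alpha(x)}\}$, and singletons. Agents in these parts have utility $9$, $4$ and $0$, respectively.

Suppose that $X$ blocks $\PP$. Then $X$ is peaceful. Since $x^0$ and $x^1$ are enemies, $z_x$ could get at most $4$ in $X$, so $z_x\notin X$. Without $z_x$, the token $x^{1-\alpha(x)}$ could get at most $4$, so it is not in $X$ either.

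The members of $X$ have positive utility, so $X$ contains both ends of a positive edge. If $X$ had no guard, this edge would be $dh_1$, and $h_1$ would get at most $3<9$. So $X$ contains a guard. Every guard $g_i\in X$ gets more than $9$, and thus by Claim~\ref{cl:guard} the set $X$ also contains $g_{i+1}$ and exactly one token of $T_i$. Going around the cycle, we find that $X$ contains a selection. This selection avoids every $x^{1-\alpha(x)}$, so it follows $\alpha$, contrary to Claim~\ref{cl:table}. Hence $\PP$ is core stable.

\paragraph*{From a partition to an assignment}
Let $\PP$ be core stable. We first show that every guard is in the same part as her helper. Suppose that $Q=\PP(g_i)$ does not contain $h_i$. Then $\ut_\PP(h_i)\le3$, and since $\{g_i,h_i\}$ does not block, $\ut_\PP(g_i)\ge9$. By Claim~\ref{cl:guard}, $Q$ contains $g_{i+1}$ and a token of $T_i$. It does not contain $h_{i+1}$, who is an enemy of $g_i$. We can therefore repeat the argument around the cycle, and conclude that $Q$ contains all guards, the token $d$, and no helper. Now $\ut_\PP(d)=4-2=2$ and $\ut_\PP(h_1)\le0$. Both agents get $3$ in $\{d,h_1\}$, a contradiction.

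So every guard is with her helper and has utility at most $9$. No token of $T_i$ is with $g_i$, because it is an enemy of $h_i$. In particular $\ut_\PP(d)\le3-2=1$, since $d$ can be with $h_1$ only by being with $g_1$ as well. For each variable $x$, the part of $z_x$ misses at least one of the enemies $x^0,x^1$. Choose $\alpha(x)$ so that $x^{\alpha(x)}\notin\PP(z_x)$.

Suppose that $\alpha$ falsifies a clause. By Claim~\ref{cl:table}, some selection $S$ follows $\alpha$. No token of $S$ has a positive edge inside its own part, so each has utility at most $0$ in $\PP$. The set $X=S\cup\{d,g_0,\dots,g_N\}$ is peaceful, and its members have the following utilities.
\[
\begin{array}{l|cccc}
 & \text{tokens of }S & d & g_1 & \text{other guards}\\ \hline
\text{in }\PP & \le0 & \le1 & \le9 & \le9\\
\text{in }X & 4 & 2 & 10 & 12
\end{array}
\]
Thus $X$ blocks $\PP$, a contradiction. Hence $\alpha$ satisfies $\phi$.

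\paragraph*{Degree, pathwidth and running time}
A token of the table is adjacent to its guard and its helper. It conflicts with at most two tokens of its own cell, at most two in each horizontally adjacent cell, and at most one by rule (iii). This gives at most $9$ neighbors. The tokens $x^0,x^1$ are also adjacent to $z_x$, but their cell has only two tokens, so the bound still holds. A guard is adjacent to two guards, three helpers and at most four tokens, counting $d$. Helpers have degree at most $7$, the token $d$ has degree $4$, and each $z_x$ has degree $2$.

Let $W_c$ consist of the tokens, guards and helpers of the cells in column $c$, together with $z_x$ if $c$ is the first column in the block of $x$. Then $|W_c|\le5(k+1)$. Every edge that does not meet $\{d,g_0,h_0\}$ lies inside some $W_c\cup W_{c+1}$. So the bags $\{d,g_0,h_0\}\cup W_c\cup W_{c+1}$, in order of $c$, form a path decomposition of width $O(k)=O(\log n)$.

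The game is constructed in polynomial time, and it has a core stable partition if and only if $\phi$ is satisfiable. An algorithm as in the statement would therefore solve \textsc{3-SAT} in time $2^{2^{o(\log n)}}n^{O(1)}=2^{o(n)}$, contradicting the ETH.
\end{proof}

\subsection{Algorithm}

We now reprove the upper bound of \cite{HKL}. We replace partitions by colorings and enlarge the bags, as Hanaka and Lampis \cite{HL22} did for Nash stability. We then handle the quantifier over blocking coalitions by the usual subset construction (compare \cite{Chen04}).

\begin{theorem}\label{thm:upper}
There is an algorithm for \textsc{Core Stability} with running time $2^{2^{O(\Delta\tw)}}(|V|+\log w_{\max})^{O(1)}$.
\end{theorem}

\begin{proof}
Assume that $G$ has an edge, and let $t=\tw(G)$. Given any partition, split its parts into connected components. Contracting these components yields a minor of $G$. Color this minor properly with $t+1$ colors, and merge the components of each color. No utility has changed, so stability is unaffected. It thus suffices to consider partitions into the color classes of a map $f:V\to\{0,\dots,t\}$. We write $\ut_f$ for the resulting utilities.

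Compute a tree decomposition of width $t$, and add to each bag all neighbors of its vertices. The bags now containing $v$ are those that previously met $N[v]$. They form a subtree, because $G[N[v]]$ is connected. We obtain a tree decomposition of the graph in which every $N[v]$ is made a clique, with bags of size at most $b=(t+1)(\Delta+1)$. Make it nice, and assign each vertex $v$ to one node whose bag contains $N[v]$.

For a node $\tau$, let $B_\tau$ be its bag and $V_\tau$ the union of the bags in its subtree. Fix a coloring $f$ of $V_\tau$. Call $X\subseteq V_\tau$ \emph{good} if $\ut(X,v)>\ut_f(v)$ for every $v\in X$ assigned to a node of this subtree. The \emph{signature} of $f$ consists of $f|_{B_\tau}$ and the family
\[
\{(X\cap B_\tau,\,e_X) : X\text{ is good}\},
\]
where $e_X=1$ if $X\neq\emptyset$ and $e_X=0$ otherwise. There are at most $(t+1)^b\,2^{2^{b+1}}=2^{2^{O(b)}}$ possible signatures. We compute those that occur, from the leaves upwards.
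\begin{itemize}
\item At a leaf, the coloring is empty and the family is $\{(\emptyset,0)\}$.
\item When $v$ is introduced, we extend each signature by each color for $v$. For every pair $(Y,e)$ in its family, we add the pair $(Y\cup\{v\},1)$.
\item When $v$ is forgotten, we remove it from the coloring and from every set $Y$.
\item At a join node, we combine any two signatures, one from each child, that have the same coloring. The new family consists of all $(Y,e\lor e')$ with $(Y,e)$ in the first family and $(Y,e')$ in the second.
\end{itemize}
After each step we delete from each family the pairs $(Y,e)$ in which some $v\in Y$ assigned to the current node has $\ut(Y,v)\le\ut_f(v)$.

These rules are correct by induction. The condition at $v$ depends only on the restrictions of $f$ and $X$ to $N[v]$, and $N[v]$ lies in the bag where the condition is tested. Moreover, the vertex sets below the two children of a join node meet exactly in its bag, so colorings and sets that agree on the bag combine freely.

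At the root, the non-empty good sets are exactly the blocking coalitions. We accept if and only if the family of some signature there omits $(\emptyset,1)$. Since $b=O(\Delta t)$, the running time is as stated.
\end{proof}

\section{Conclusion}

The double-exponential complexity of \textsc{Core Stability} needs little from the game: pairwise conflicts, one cycle that deviates as a whole, one tie for each variable, and one cycle of preferences. Theorems~\ref{thm:lower} and~\ref{thm:upper} match for every fixed $\Delta\ge9$. We have not tried to minimize the degree, and it would be interesting to find the smallest value for which the lower bound holds.

\end{document}
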